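\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,cite}

\begin{document}

\title{\Large\bf Relic neutrino decoupling at the edge of flavor instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the effect of collective flavor instabilities on neutrino decoupling in
the Standard Model. The benchmark $N_{\rm eff}=3.0440\pm0.0002$, recently sharpened
to $3.04392$, comes from a homogeneous and isotropic solution of the kinetic
equations. For three flavors and arbitrary spectra, we show that such a solution is
unstable whenever $2\sqrt2G_F(\rho_i-\rho_j)/\Delta m^2_{ij}$ lies outside
$[-3,1]$, where $\rho_i$ is the energy density of a mass eigenstate. The benchmark
solution is far outside this interval for both mass orderings. In quasi-linear
theory, flavor waves confine the energy densities to it. From this constraint and
the momentum-averaged transfer equations, we derive that $N_{\rm eff}$ lies within
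$10^{-4}$ of its value for complete flavor equilibrium, whatever the spectrum of the
waves. The resulting correction is $+(3.7\pm1.0)\times10^{-4}$, which gives
$N_{\rm eff}=3.0443\pm0.0001$. This value relies on the quasi-linear approximation,
and its error is an estimate.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Neutrinos lost thermal contact with the electromagnetic plasma at a temperature of
about 2~MeV, shortly before electrons and positrons annihilated. The two events
overlapped, and the neutrinos received a small part of the released energy. Their
final energy density is expressed by the effective number of neutrinos
$N_{\rm eff}$. Since $\nu_e$ is heated more efficiently than $\nu_\mu$ and
$\nu_\tau$, a process which moves energy out of the electron flavor makes room for
more heating and raises $N_{\rm eff}$.

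The kinetic equations for this epoch have been solved with increasing accuracy
\cite{Dolgov,Mangano,deSalas}. Akita and Yamaguchi \cite{AY} combined three-flavor
oscillations with the $\mathcal O(e^3)$ equation of state of ref.~\cite{BennettI}.
They obtained $N_{\rm eff}=3.044$ with an error of at most $0.0005$, together with
the distortions in the mass basis. The complete neutrino--neutrino collision term
then led to $3.0440\pm0.0002$ \cite{FPV,BennettII}. Later work examined QED
corrections to the rates \cite{Cielo,JL,Drewes} and higher orders in the equation of
state \cite{EJLS}. The most precise value known to us is $3.04392$, with a solver
error of $2\times10^{-6}$ \cite{SS}. These calculations all take the neutrino gas to
be homogeneous, isotropic and symmetric between neutrinos and anti-neutrinos.

The refraction of neutrinos by each other \cite{KPS} can break these symmetries
spontaneously \cite{RS,Duan,CPS}. The closest earlier work is that of Hansen,
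Shalgar and Tamborra \cite{HST}, who discovered that this happens during standard
decoupling. They used a homogeneous model with two flavors, two directions of motion
and an approximate collision term. They located its threshold at zero frequency,
found that it scales as $T^{-4}$ at low temperature, and obtained in simulations a
change of $N_{\rm eff}$ comparable to the higher-order QED corrections. To our
knowledge the effect has not been evaluated for three flavors, continuous directions
and inhomogeneous modes. It is not contained in the benchmark or in its error.

In this paper we evaluate it analytically. We first show that the threshold of the
homogeneous modes depends on the spectra only through their energy densities. We
then use the fact that a slowly driven gas stays at the edge of instability. This
idea comes from the quasi-linear theory of plasmas \cite{VVS} and was developed for
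neutrinos by Fiorillo and Raffelt \cite{FR1,FR2,FR3}. Because the threshold
constrains the same quantities that control the heating, it bounds $N_{\rm eff}$
from both sides, and the flavor waves need not be computed.

The three steps have different status. The instability criterion is exact for the
linearized collisionless equations. The saturation is derived in quasi-linear
theory, whose expansion parameter we evaluate but whose random-phase assumption we
do not prove. The bound on $N_{\rm eff}$ is proved for the momentum-averaged
equations, which we test against published momentum-dependent results. We have
performed no simulation.

Sec.~\ref{sec:2} contains the kinetic equations, the instability, its saturation and
the energy transfer equations. In Sec.~\ref{sec:3} we obtain $N_{\rm eff}$ and the
distortions in the mass basis, and Sec.~\ref{sec:4} concludes. The appendices give
the transfer rates and the analytic solution.

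%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Neutrino decoupling}
\label{sec:2}

\subsection{Kinetic equations with the neutrino current}

Let $\varrho(t,\bm r,\bm p)$ and $\bar\varrho(t,\bm r,\bm p)$ be the density
matrices of neutrinos and anti-neutrinos, defined so that they transform alike under
flavor rotations. With $v^\mu=(1,\bm p/p)$, $\int_{\bm p}=\int d^3\bm p/(2\pi)^3$
and the redshift term understood, they obey \cite{SR}
\begin{align}
iv^\mu\partial_\mu\varrho&=\Bigl[+\frac{M^2}{2p}+v^\mu X_\mu,\ \varrho\Bigr]+iC,
\nonumber\\
iv^\mu\partial_\mu\bar\varrho&=\Bigl[-\frac{M^2}{2p}+v^\mu X_\mu,\
\bar\varrho\Bigr]+i\bar C,
\qquad
X^\mu=\sqrt2G_F\int_{\bm p}v^\mu(\varrho-\bar\varrho).
\label{QKE}
\end{align}
Here $M^2$ is the mass-squared matrix and $C,\bar C$ are the collision terms. The
benchmark calculations set $X^\mu=0$. We call their solution the isotropic solution.

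We use $x=m_e/T$, where $T\propto1/a$ equals the photon temperature at early times.
As in ref.~\cite{AY}, we take $\Delta m^2_{21}=7.39\times10^{-5}\,{\rm eV}^2$,
$\Delta m^2_{31}=2.525\ (-2.512)\times10^{-3}\,{\rm eV}^2$ for the normal (inverted)
ordering, $s_W^2=\sin^2\theta_W=0.231$, and
\begin{align}
u_i\equiv|U_{ei}|^2=(0.6745,\ 0.3031,\ 0.0224).
\end{align}
Lepton asymmetries are assumed to be of the order of the baryon asymmetry and are
neglected.

Eq.~(\ref{QKE}) omits the thermal potential of the charged leptons. At the relevant
momentum $p\simeq5.6\,T$, its ratio to $\Delta m^2_{21}/2p$ is $(0.22/x)^6$, and its
ratio to $|\Delta m^2_{31}|/2p$ is 34 times smaller. We return to it in
Sec.~\ref{sec:3.2}. Oscillations are much faster than collisions, so for
$x\gtrsim0.3$ the isotropic solution in the mass basis is
\begin{align}
\varrho=\bar\varrho={\rm diag}\bigl(f_1(p),f_2(p),f_3(p)\bigr),
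\qquad \rho_i=2\int_{\bm p}p\,f_i .
\label{bg}
\end{align}

\subsection{Instability of the isotropic solution}
\label{sec:2.2}

We perturb Eq.~(\ref{bg}) on time scales too short for collisions and expansion to
matter. Since $X^\mu$ vanishes in the background, each pair $i\neq j$ evolves
separately. For a perturbation proportional to $e^{\gamma t+i\bm k\cdot\bm r}$,
\begin{align}
\delta\varrho_{ij}=\frac{(f_j-f_i)\,v_\mu X^\mu_{ij}}
{i\gamma-\bm k\cdot\bm v-\omega_{ij}},\qquad
\delta\bar\varrho_{ij}=\frac{(f_j-f_i)\,v_\mu X^\mu_{ij}}
{i\gamma-\bm k\cdot\bm v+\omega_{ij}},\qquad
\omega_{ij}=\frac{\Delta m^2_{ij}}{2p},
\label{lin}
\end{align}
where $\Delta m^2_{ij}=m_i^2-m_j^2$. This is a solution if it reproduces $X^\mu$,
that is, if
\begin{align}
X^\mu_{ij}=\sqrt2G_F\int_{\bm p}
\frac{2\omega_{ij}(f_i-f_j)}{\omega_{ij}^2+(\gamma+i\bm k\cdot\bm v)^2}\,
v^\mu v_\nu X^\nu_{ij}.
\label{disp}
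\end{align}
At $\bm k=0$ the angular average of $v^\mu v_\nu$ is
${\rm diag}(1,-\frac13,-\frac13,-\frac13)$. This gives the monopole and dipole modes
of ref.~\cite{Duan}, with the respective conditions $\chi(\gamma)=1$ and
$\chi(\gamma)=-3$, where
\begin{align}
\chi(\gamma)=\sqrt2G_F\int_{\bm p}
\frac{2\omega_{ij}(f_i-f_j)}{\omega_{ij}^2+\gamma^2}.
\end{align}
For real $\gamma$ the integrand is dominated by $4p|f_i-f_j|/|\Delta m^2_{ij}|$.
Hence $\chi$ is real and continuous on $[0,\infty)$, tends to zero at infinity, and
starts from
\begin{align}
\chi(0)=\xi_{ij}\equiv\frac{2\sqrt2G_F(\rho_i-\rho_j)}{\Delta m^2_{ij}}.
\end{align}
By the intermediate value theorem there is a growing mode if $\xi_{ij}>1$ or
$\xi_{ij}<-3$. Thus, \emph{for arbitrary spectra, linear stability requires}
\begin{align}
-3\le\frac{2\sqrt2G_F(\rho_i-\rho_j)}{\Delta m^2_{ij}}\le1
\qquad\text{for every pair }i\neq j.
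\label{crit}
\end{align}
The mixing angles and the CP phase do not appear. We write
$S=\max(\xi_{ij},-\xi_{ij}/3)$, so that the condition reads $S\le1$.

We can also bound the growth rate when $f_i-f_j$ has one sign. Let
$\langle\cdot\rangle$ be the average with weight $p^3|f_i-f_j|\,dp$, and let
$\omega_*=|\Delta m^2_{ij}|/(2\langle p^2\rangle^{1/2})$. The mode condition is
$S^{-1}=\langle(1+\gamma^2/\omega_{ij}^2)^{-1}\rangle$. The averaged function is
convex in $p^2$, so Jensen's inequality gives
\begin{align}
\gamma\ge\omega_*\sqrt{S-1}.
\label{growth}
\end{align}
For a small temperature difference $\langle p^2\rangle^{1/2}=5.6\,T$. With the
Hubble rate $H=5.443\,T^2/m_{\rm Pl}$ we find
\begin{align}
\frac{\omega_*}{H}=3.8\times10^6\,x^3\quad(ij=13,23),\qquad
\frac{\omega_*}{H}=1.1\times10^5\,x^3\quad(ij=12).
\label{fast}
\end{align}
The collision rate is at most of order $H/x^3$. This justifies the neglect of
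collisions and expansion in the growth of the modes.

Inhomogeneous modes become unstable first. For $\bm X\perp\bm k$ the kernel of
Eq.~(\ref{disp}) is again real, and its expansion in $k$ at $\gamma\to0^+$ replaces
$\xi_{ij}$ by $\xi_{ij}(1+k^2/5\omega_*^2+\cdots)$. For the monopole the factor is
$1+k^2/3\omega_*^2+\cdots$. Its mixing with the longitudinal mode in this limit
comes only from $p>|\Delta m^2_{ij}|/2k$, and is exponentially small at small $k$.
The true threshold therefore lies inside the interval (\ref{crit}), at a nonzero $k$
whose scale is set by $\omega_*$. Below we use only the necessary condition
(\ref{crit}).

\subsection{Saturation of the instability}
\label{sec:2.3}

In quasi-linear theory one takes the waves to be weak and to have random phases and
directions \cite{VVS,FR1,FR3}. The spatially averaged state then keeps the form
(\ref{bg}), and the waves obey Eq.~(\ref{disp}) on this averaged state. Averaging
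the diagonal part of Eq.~(\ref{QKE}) with the help of Eq.~(\ref{lin}) gives
\begin{align}
\frac{df_i}{dt}=C_{ii}-\sum_jD_{ij}(f_i-f_j),\qquad
D_{ij}=\sum_{\rm modes}\frac{2\gamma\,|v_\mu X^\mu_{ij}|^2}
{(\Omega-\bm k\cdot\bm v-\omega_{ij})^2+\gamma^2},
\label{QL}
\end{align}
where we have allowed for a real frequency $\Omega$. Near threshold the Lorentzian
becomes $2\pi\delta(\Omega-\bm k\cdot\bm v-\omega_{ij})$. Since the first unstable
modes have $k\neq0$, there are neutrinos which satisfy this resonance condition.
The waves thus move neutrinos from the more populated state to the less populated
one at a rate $D_{ij}=D_{ji}\ge0$, without changing their momenta.

Suppose that collisions increase $S$ at a rate of at most $\Gamma_S$. By
Eq.~(\ref{growth}), the modes near $\bm k=0$ grow by at least
$\frac23(\omega_*/\Gamma_S)(S-1)^{3/2}$ e-folds before a value $S>1$ is reached.
Shot noise alone provides a seed
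$|X|/\omega_*\sim G_F(n_\nu\omega_*)^{1/2}\sim10^{-20}$, where $n_\nu$ is the number
density. The waves therefore halt the rise within about 50 e-folds. To balance the
collisions they need $D_{ij}\sim|X|^2/\omega_*\sim\Gamma_S$. Hence
\begin{align}
S-1\lesssim\Bigl(\frac{75\,\Gamma_S}{\omega_*}\Bigr)^{2/3},\qquad
\frac{|X|^2}{\omega_*^2}\sim\frac{\Gamma_S}{\omega_*}.
\label{small}
\end{align}
For small $\Gamma_S/\omega_*$ the waves are weak, as assumed, and the averaged
energy densities obey Eq.~(\ref{crit}). We evaluate this parameter in
Sec.~\ref{sec:3.1}.

The same limit appears for coherent states of any amplitude. Define
$T^{\mu\nu}=\int_{\bm p}p\,v^\mu v^\nu(\varrho+\bar\varrho)$. Adding the two
equations (\ref{QKE}) without collisions and integrating with $pv^\nu$, we obtain
the exact relation
\begin{align}
i\partial_\mu T^{\mu\nu}
=\Bigl[X_\mu,\ T^{\mu\nu}-\frac{g^{\mu\nu}M^2}{2\sqrt2G_F}\Bigr],
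\end{align}
which extends the equation of the flavor pendulum \cite{HRSW}. Consider a stationary
homogeneous state in which only $X^0_{ij}$ and its conjugate are nonzero. The $ij$
element of the commutator must vanish, so $\xi_{ij}=1$ exactly. If instead only
$X^z_{ij}$ is nonzero, one gets $\xi_{ij}=-3$ with $\rho_i$ replaced by
$3T^{zz}_{ii}$. This is a check on the saturation level. It does not prove that the
nonlinear evolution always reaches it.

\subsection{Energy transfer equations and initial conditions}

We describe the heating by the momentum-averaged method \cite{Escudero,EJLS}, with
one temperature for each mass eigenstate. We work to first order in the temperature
differences and to leading order in $m_e/T$. Let $\rho_i=\rho_0(1+d_i)$ with
$\rho_0=7\pi^2T^4/120$, and let $\ell_i=4(T_\gamma-T_i)/T$ be the lag of state $i$
behind the plasma. A bar over $d$, $\ell$ or $g^2$ denotes the mean over the three
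states.

The entropy density of the plasma is
$11\pi^2T_\gamma^3/45-m_e^2T_\gamma/6$, and its energy density is $22\rho_0/7$ at
leading order. Its adiabatic evolution and its loss of energy to neutrinos give
\begin{align}
\ell_i=bx^2-\frac7{22}\sum_jd_j-d_i,\qquad
\bar\ell=bx^2-\kappa\bar d,\qquad
b=\frac{10}{11\pi^2},\quad\kappa=\frac{43}{22}.
\label{lag}
\end{align}
The same balance gives $\delta N_{\rm eff}=3\kappa\,\delta\bar d$ for the final
values. As a check, the case without mixing and QED corrections in ref.~\cite{AY}
has $3\bar d=0.01743$. Then $3\kappa\bar d=0.03407$, to be compared with their
$N_{\rm eff}-3=0.03404$.

The energy moment of Eq.~(\ref{QL}) is
\begin{align}
\frac{dd_i}{dx}=\frac A{x^4}\Bigl[g_i^2\ell_i-\sum_jR_{ij}(x)(d_i-d_j)\Bigr],
\qquad g_i^2=0.1257+2s_W^2u_i,
\label{model}
\end{align}
with $A=0.0696$ and $\bar g^2=0.2797$ (see appendix~\ref{appa}). The coefficients
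$R_{ij}=R_{ji}\ge0$ contain a known part from collisions and an unknown part from
the waves. We start from equilibrium, $\ell_i=0$, at $x_{\rm in}=0.05$. In these
variables Eq.~(\ref{crit}) implies, for both orderings,
\begin{align}
|d_i-d_j|\le cx^4,\quad c=6.0\times10^{-3};\qquad
|d_1-d_2|\le c'x^4,\quad c'=1.72\times10^{-4}.
\label{cap}
\end{align}
Here we used $2\sqrt2G_F\rho_0=1.295\,x^{-4}\ {\rm eV}^2$.

Let $N_{\rm eq}$ be the value of $N_{\rm eff}$ for complete flavor equilibrium,
$d_1=d_2=d_3$ at all times. It does not depend on any oscillation parameter. In the
mean of Eq.~(\ref{model}) the $R_{ij}$ cancel,
\begin{align}
\frac{d\bar d}{dx}=\frac A{x^4}\Bigl[\bar g^2(bx^2-\kappa\bar d)
-\frac{2s_W^2}{3}\,\epsilon\Bigr],\qquad
\epsilon=\sum_i\bigl(u_i-\tfrac13\bigr)d_i .
\end{align}
The quantity $\epsilon$ is the excess of the electron flavor over the mean.
Subtracting the equation with $\epsilon=0$ and integrating, we obtain
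\begin{align}
\Delta\equiv N_{\rm eq}-N_{\rm eff}
=2s_W^2\kappa A\int_{x_{\rm in}}^\infty\frac{dx}{x^4}\,
e^{-(x_d/x)^3}\epsilon(x),\qquad x_d^3=\frac{\kappa\bar g^2A}{3},
\label{master}
\end{align}
where $2s_W^2\kappa A=0.0628$ and $x_d=0.233$. The weight suppresses early times,
where the thermal potential is large. It also suppresses late times, where the
expansion in $m_e/T$ fails. For this reason we use Eq.~(\ref{model}) only for
differences, and take the absolute value of $N_{\rm eff}$ from the literature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
\label{sec:3}

\subsection{The isotropic solution}
\label{sec:3.1}

Without waves, Eq.~(\ref{model}) is solved in closed form in appendix~\ref{appb}.
Table~\ref{tb:S} shows the result. The pair 13 is unstable until $x\simeq0.8$ for
the normal ordering and beyond $x=1$ for the inverted ordering. The pair 12 exceeds
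its threshold by up to two orders of magnitude. At $x=0.5$, Eqs.~(\ref{growth}) and
(\ref{fast}) give $\gamma>7\times10^5H$ for the pair 13.

\begin{table}[h]
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
$x$&$d_1-d_3$ (\%)&$d_1-d_2$ (\%)&$S_{13}$ (normal)&$S_{13}$ (inverted)&$S_{12}$
\\\hline
0.3&0.053&0.024&11&34&170\\
0.5&0.132&0.063&3.6&11&59\\
0.7&0.193&0.095&1.4&4.1&23\\
1.0&0.252&0.127&0.43&1.3&7.4\\\hline
\end{tabular}
\caption{The isotropic solution, Eq.~(\ref{sol}). It is unstable when any $S$
exceeds unity.}
\label{tb:S}
\end{center}
\end{table}

As $x\to\infty$ the two differences tend to $0.43\%$ and $0.23\%$, while
ref.~\cite{AY} finds $0.355\%$ and $0.190\%$. An excess is expected, since
Eq.~(\ref{model}) continues to heat the neutrinos after the positrons have gone.
Even if all of this 20\% were present at $x\le1$, the instability would remain.

The values of $\Delta$ without mixing and with vacuum oscillations are
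\begin{align}
\Delta_{\rm no\,mix}=9.9\times10^{-4},\qquad\Delta_{\rm vac}=3.1\times10^{-4}.
\label{deltas}
\end{align}
Both cases were solved with full momentum dependence in ref.~\cite{FPV}, the second
as the case without the mean-field term. Adding Eq.~(\ref{deltas}) to these two
results must give the same $N_{\rm eq}$. Table~\ref{tb:N} shows that it does, to
$10^{-5}$, with no adjusted parameter.

\begin{table}[h]
\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
Case&$N_{\rm eff}$ of ref.~\cite{FPV}&$\Delta$&Inferred $N_{\rm eq}$\\\hline
No mixing&3.04340&0.00099&3.04439\\
Vacuum oscillations&3.04407&0.00031&3.04438\\\hline
\end{tabular}
\caption{Two determinations of $N_{\rm eq}$ for the inputs of ref.~\cite{FPV}.}
\label{tb:N}
\end{center}
\end{table}

The complete isotropic result of ref.~\cite{FPV}, which includes the thermal
potential, is $N_{\rm iso}=3.04397$. We conclude that
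\begin{align}
N_{\rm eq}-N_{\rm iso}=(4.1\pm0.5)\times10^{-4},
\label{gap}
\end{align}
where we assign an error of about 15\% to $\Delta_{\rm vac}$. The results of
ref.~\cite{AY} provide two further checks. Their values $3.04335$ without mixing and
$3.04391$ with mixing, combined with $\Delta_{\rm no\,mix}$, give
$4.3\times10^{-4}$ for Eq.~(\ref{gap}). Their final distortions give
$\epsilon=0.116\%$ in the mass basis and $0.364\%$ without mixing. The ratio,
$0.32$, is close to $\Delta_{\rm vac}/\Delta_{\rm no\,mix}=0.31$.

We can now evaluate the parameter in Eq.~(\ref{small}). Collisions increase
$d_i-d_j$ at a rate of at most $Ab\,(g_i^2-g_j^2)H/x$. Dividing by the threshold and
using Eq.~(\ref{fast}), we find for the normal ordering
\begin{align}
\frac{\Gamma_S}{\omega_*}\lesssim\frac{9\times10^{-8}}{x^8}\quad(ij=13),\qquad
\frac{\Gamma_S}{\omega_*}\lesssim\frac{6\times10^{-5}}{x^8}\quad(ij=12).
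\end{align}
The first number is three times larger for the inverted ordering. For the pair 13
the parameter is of order $10^{-3}$ at $x=0.3$, and the overshoot $S-1$ is at most a
few per cent at $x=0.5$. For the pair 12 the parameter is below $0.1$ for $x>0.4$.
Our upper bound on $\Delta$ uses only the first inequality of Eq.~(\ref{cap}), which
allows the pair 12 to exceed its threshold by a factor of 34.

\subsection{The effective number of neutrinos}
\label{sec:3.2}

We now include the waves. \emph{For any $R_{ij}(x)\ge0$, a solution of
Eq.~(\ref{model}) which satisfies Eq.~(\ref{cap}) has}
\begin{align}
-1.1\times10^{-5}\le N_{\rm eq}-N_{\rm eff}\le9.2\times10^{-5}.
\label{bound}
\end{align}
The derivation has three steps. A prime on a function denotes $d/dx$.

First, no neutrino state becomes hotter than the plasma. Suppose that $\ell_j=0$
while the other lags are non-negative. Then $j$ is the hottest state, so $d_j'\le0$,
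and Eq.~(\ref{cap}) gives $\ell_i\le cx^4$ for all $i$. From Eq.~(\ref{lag}),
\begin{align}
\ell_j'\ge2bx-\frac{21}{22}A\bar g^2c=0.184\,x-1.1\times10^{-4}>0 .
\end{align}
Thus $\ell_i\ge0$ throughout. It follows that $\bar d$ increases from its positive
initial value, and hence $0\le\bar\ell\le bx^2$.

Second, we bound the spread $w=\max_id_i-\min_id_i$. The terms with $R_{ij}$ cannot
raise the largest $d_i$ or lower the smallest. The hottest state has a lag of at
most $\bar\ell$, and the coldest has a lag of at least $\bar\ell$. Therefore
\begin{align}
w'\le\frac A{x^4}(g_1^2-g_3^2)\,\bar\ell\le\frac s{x^2},\qquad
s=Ab\,(g_1^2-g_3^2)=1.93\times10^{-3}.
\end{align}
We use $w\le cx^4$ up to $x_r=0.6$, and $w\le cx_r^4+s(1/x_r-1/x)$ afterwards. In
particular $w\le4.0\times10^{-3}$ at all times. From
$\int_0^\infty(1-e^{-(x_d/x)^3})dx=\Gamma(\frac23)x_d$ and $1-e^{-\tau}\le\tau$, we
get
\begin{align}
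\int\frac{dx}{x^4}\,e^{-(x_d/x)^3}w
\le c\Bigl[\frac43x_r-\Gamma\bigl(\tfrac23\bigr)x_d+\frac{x_d^3}{2x_r^2}\Bigr]
+\frac s{12x_r^4}=4.25\times10^{-3}.
\label{int}
\end{align}
The coefficients $u_i-\frac13$ sum to zero, and only the first is positive. Hence
$|\epsilon|\le(u_1-\frac13)w=0.341\,w$. Eqs.~(\ref{master}) and (\ref{int}) now give
the upper bound in Eq.~(\ref{bound}).

Third, we define
\begin{align}
d_a=\frac{d_1+d_2}2-d_3,\quad d_b=d_1-d_2,\qquad
\epsilon=\bigl(\tfrac13-u_3\bigr)d_a+\frac{u_1-u_2}2\,d_b .
\label{ab}
\end{align}
If $d_a\le-c'x^4/2$, then $\nu_3$ is the hottest state by Eq.~(\ref{cap}). It has
the smallest lag and the smallest coupling, and it loses energy to the other two, so
$d_a'\ge0$. Hence $d_a\ge-c'x^4/2$ always, and
$\epsilon\ge-(u_1-\frac13)c'x^4$. We use this for $x\le2.2$, and
$\epsilon\ge-(u_1-\frac13)\times4.0\times10^{-3}$ afterwards. The result is
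$\Delta\ge-0.0628\times0.341\times5.1\times10^{-4}$, which is the lower bound in
Eq.~(\ref{bound}).

The assumptions behind this bound are least accurate at $x<0.4$. There the thermal
potential rotates $\nu_1$ and $\nu_2$ into each other, and the waves of this pair
need not be weak. This interval contributes only $1.6\times10^{-5}$ to the upper
bound. Moreover, $|\epsilon|\le\frac23w$ holds for any orientation of the
eigenstates, so even the least favorable rotation adds only $1.5\times10^{-5}$.

We read Eq.~(\ref{bound}) as $\Delta=(0.4\pm0.5)\times10^{-4}$ and subtract it from
Eq.~(\ref{gap}), adding the errors linearly. The correction from the instability is
\begin{align}
N_{\rm eff}-N_{\rm iso}=(3.7\pm1.0)\times10^{-4}.
\label{shift}
\end{align}
With $N_{\rm iso}=3.04392$ \cite{SS}, we obtain for both mass orderings
\begin{align}
N_{\rm eff}=3.0443\pm0.0001 .
\label{final}
\end{align}
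The error refers to the flavor dynamics. Radiative corrections to the weak rates
\cite{Cielo,JL,Drewes} shift $N_{\rm iso}$ and $N_{\rm eq}$ by nearly the same
amount. They can be added separately and do not affect Eq.~(\ref{shift}) at this
accuracy.

\subsection{Distortions in the mass basis}

The waves also reduce the final differences between the mass eigenstates. We
estimate this for the normal ordering by comparing the solutions with and without
waves. The late heating is the same in both and drops out. A difference in $d_a$ or
$d_b$ present at time $x$ survives with the factor $e^{-AL_\alpha/3x^3}$, where
$L_a$ and $L_b$ are given in appendix~\ref{appb}.

At $x=1$ the isotropic solution has $d_b=0.127\%$, while Eq.~(\ref{crit}) allows
$0.017\%$, and the survival factor is $0.96$. At $x=0.5$ it has $d_a=0.101\%$, while
$0.036\%$ is allowed, and the survival factor is $0.83$. Subtracting these
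reductions from the final values of ref.~\cite{AY}, we estimate
\begin{align}
d_1-d_2\lesssim0.085\%,\qquad d_1-d_3\lesssim0.25\% ,
\end{align}
in place of $0.190\%$ and $0.355\%$. These are upper estimates, because the
inhomogeneous modes have a lower threshold than Eq.~(\ref{crit}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:4}

We have included the refraction of neutrinos by each other in the three-flavor
calculation of relic neutrino decoupling. An isotropic gas can be stable only if the
energy densities of its mass eigenstates satisfy Eq.~(\ref{crit}). The solution
behind the benchmark value violates this condition during most of the period in
which flavor affects the heating.

In quasi-linear theory the flavor waves enforce the condition. This places
$N_{\rm eff}$ within $10^{-4}$ of its value in flavor equilibrium and gives
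$N_{\rm eff}=3.0443\pm0.0001$. The correction is about two thirds of the effect of
ordinary oscillations. It exceeds the error $0.0002$ quoted for the benchmark, and
is more than a hundred times the solver error of ref.~\cite{SS}. It remains far
below the present observational accuracy of about 2\% \cite{GH}. We also estimate
that the final difference between the energy densities of $\nu_1$ and $\nu_2$ is
reduced by more than half.

Two approximations remain to be tested numerically. The first is the momentum
average. Existing codes can compute $N_{\rm eq}$ directly by imposing flavor
equilibrium, which would remove half of the error in Eq.~(\ref{shift}). The second
is the random-phase assumption. Testing it requires a simulation of a slowly driven,
inhomogeneous gas, for which Eq.~(\ref{crit}) is a definite prediction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
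\appendix
\section{Energy transfer rates in the mass basis}
\label{appa}

For massless electrons, and to first order in $T_\gamma-T_\nu$, the plasma transfers
energy to a neutrino species with couplings $g_L$ and $g_R$ at the rate \cite{EJLS}
\begin{align}
Q=\frac{32G_F^2}{\pi^5}(g_L^2+g_R^2)(36f_a+7f_s)\,T^8(T_\gamma-T_\nu).
\label{Q}
\end{align}
The factors $f_a=0.884$ and $f_s=0.829$ correct annihilation and scattering for
Fermi--Dirac statistics. The transfer between two neutrino species has the same form
with $g_L^2+g_R^2\to\frac14$. It is the same in every basis, because the neutral
current is flavor blind. Dividing Eq.~(\ref{Q}) by $\rho_0Hx$ gives
\begin{align}
A=\frac{960}{7\pi^7}(36f_a+7f_s)\frac{G_F^2m_e^3m_{\rm Pl}}{5.443}=0.0696 .
\end{align}

In the mass basis the right-handed coupling is $s_W^2$, and the left-handed coupling
is the matrix $Z_{ij}=(s_W^2-\frac12)\delta_{ij}+U_{ei}^*U_{ej}$ \cite{AY}. Hence
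\begin{align}
g_i^2=\sum_j|Z_{ij}|^2+s_W^4=\bigl(s_W^2-\tfrac12\bigr)^2+s_W^4+2s_W^2u_i
=(0.4374,\ 0.2657,\ 0.1361).
\end{align}

The off-diagonal elements, $|Z_{ij}|^2=u_iu_j$, also exchange energy between the
states. We evaluate this exchange relative to the heating with Maxwell--Boltzmann
statistics, measuring momenta in units of $T$. The linearized energy gain of state
$i$ from processes which involve state $j$ is proportional to
\begin{align}
|Z_{ij}|^2\Bigl[\langle p_1(p_1\ell_i+p_2\ell_j)\rangle_{\rm ann}
+4\langle p_1(p_1\ell_i-p_3\ell_j)\rangle_{\rm sc}\Bigr].
\end{align}
Here $p_2$ belongs to the annihilation partner and $p_3$ to the scattered neutrino.
The factor $4=(1+\frac13)/\frac13$ is the ratio of the angle-averaged squared
amplitudes. The incoming energies are independent, with weight $p^3e^{-p}$, so
$\langle p_1^2\rangle=20$ and $\langle p_1p_2\rangle=16$. The ratio $36:7$ in
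Eq.~(\ref{Q}) then fixes $4\langle p_1p_3\rangle=73$. The bracket equals
$43\ell_i+57(\ell_i-\ell_j)$, and the collisional part of $R_{ij}$ is
\begin{align}
R^{\rm coll}_{ij}=\frac14+\frac{57}{43}u_iu_j .
\end{align}
The bound (\ref{bound}) does not depend on this expression.

\section{Analytic solution without flavor waves}
\label{appb}

Define the symmetric matrix $\Lambda$ by
$(\Lambda\ell)_i=g_i^2\ell_i+\sum_jR^{\rm coll}_{ij}(\ell_i-\ell_j)$. Let
$e_0=(1,1,1)/\sqrt3$ and $G=1+(\kappa-1)e_0e_0^{\rm T}$. Eqs.~(\ref{lag}) and
(\ref{model}) become $\ell'=2\sqrt3\,bx\,e_0-Ax^{-4}G\Lambda\ell$. The memory of the
initial time is exponentially small, so we send $x_{\rm in}\to0$. In terms of the
symmetric matrix $L=G^{1/2}\Lambda G^{1/2}$,
\begin{align}
\bar\ell(x)=\int_0^xdy\ 2by\ e_0^{\rm T}
\exp\Bigl[-\frac{AL}3\Bigl(\frac1{y^3}-\frac1{x^3}\Bigr)\Bigr]e_0 .
\end{align}
We use $\kappa\bar d=bx^2-\bar\ell$ and
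$\int_0^\infty2y(1-e^{-t/y^3})dy=\Gamma(\frac13)t^{2/3}$ to find
\begin{align}
3\kappa\bar d(\infty)=\mathcal N\,e_0^{\rm T}L^{2/3}e_0,\qquad
\mathcal N=3b\,\Gamma\bigl(\tfrac13\bigr)\Bigl(\frac A3\Bigr)^{2/3}=0.0602 .
\end{align}
In flavor equilibrium $L$ is replaced by $L_0=\kappa\bar g^2=0.5467$. Therefore
\begin{align}
\Delta=\mathcal N\bigl[L_0^{2/3}-e_0^{\rm T}L^{2/3}e_0\bigr].
\label{closed}
\end{align}

Without mixing, $u=(1,0,0)$, and $e_0$ couples only to $(2,-1,-1)/\sqrt6$. On this
plane
\begin{align}
L=\begin{pmatrix}0.5467&0.3045\\0.3045&1.1837\end{pmatrix}.
\end{align}
The eigenvalues are $0.4246$ and $1.3058$, with weights $0.8614$ and $0.1386$ in
$e_0$. The bracket in Eq.~(\ref{closed}) is $0.66862-0.65220=0.01642$, which gives
$\Delta_{\rm no\,mix}$.

With vacuum mixing we use $e_a=(1,1,-2)/\sqrt6$ and $e_b=(1,-1,0)/\sqrt2$. The
diagonal elements of $L$ are $L_a=1.001$ and $L_b=1.658$. The others are given by
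$L_{0a}^2=0.02017$, $L_{0b}^2=0.00959$ and $L_{ab}=0.059$. To second order in the
off-diagonal elements, the bracket is
\begin{align}
\sum_{\alpha=a,b}\frac{L_{0\alpha}^2}{L_\alpha-L_0}
\Bigl[\frac23L_0^{-1/3}-\frac{L_\alpha^{2/3}-L_0^{2/3}}{L_\alpha-L_0}\Bigr]
=0.00375+0.00135,
\end{align}
which gives $\Delta_{\rm vac}$. The same expansion is accurate to 4\% in the case
without mixing, where the off-diagonal element is larger.

To first order in the off-diagonal elements, the variables of Eq.~(\ref{ab}) obey
\begin{align}
d_\alpha'=\frac A{x^4}(h_\alpha\bar\ell-L_\alpha d_\alpha),\qquad
\bar\ell'=2bx-\frac A{x^4}L_0\bar\ell ,
\end{align}
where $h_a=\frac12(g_1^2+g_2^2)-g_3^2=0.2155$ and $h_b=g_1^2-g_2^2=0.1716$. The
solution is $\bar\ell=bx^2[1-\psi(\tau_0)]$ and
\begin{align}
d_\alpha=h_\alpha bx^2\,\frac{\psi(\tau_\alpha)-\psi(\tau_0)}{L_\alpha-L_0},\qquad
\psi(\tau)=\tau^{2/3}e^\tau\,\Gamma\bigl(\tfrac13,\tau\bigr),\qquad
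\tau_\alpha=\frac{AL_\alpha}{3x^3},
\label{sol}
\end{align}
where $\Gamma(\frac13,\tau)$ is the upper incomplete gamma function. For example, at
$x=0.5$ one has $\psi(\tau_0)=0.3164$, $\psi(\tau_a)=0.4088$ and
$\psi(\tau_b)=0.4939$. Table~\ref{tb:S} follows with $d_1-d_3=d_a+d_b/2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
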